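\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\E}{\mathbb{E}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tinv}{t_{\mathrm{inv}}}

\begin{document}

\title[Mixing of the single-edge chain on DAGs]{Mixing Guarantees for the Single-Edge Markov Chain on Directed Acyclic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard Markov chain for drawing a random directed acyclic graph (DAG) on $p$ nodes inserts or deletes one arrow at a time. It has been in use for twenty-five years, and its mixing time has remained an open problem. We prove that its relaxation time has order $p^4$, that its $\chi^2$ mixing time has order $p^4\log p$, and that its total variation mixing time lies between these two orders. For statistics that ignore the node labels, the relaxation time has order $p^2$. We also prove polynomial mixing under every edge penalty, and for the uniform distribution under every bound on the number of parents. The proofs transfer the chain to the edge graph of the permutohedron. For a fixed permutation, the remaining randomness is governed by a weighted parking function.
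\end{abstract}

\maketitle

\section{Introduction}

Random DAGs serve as prior distributions in Bayesian structure learning and as test cases for causal discovery and graph drawing. The simplest way to produce one is to choose an ordered pair of nodes at random, toggle the corresponding arrow unless this creates a directed cycle, and repeat. Melan\c{c}on, Dutour and Bousquet-M\'elou \cite{MDB} proposed this chain for uniform generation, and versions with connectivity and degree constraints followed \cite{IC,MP}. With a Metropolis correction, the same moves underlie structure MCMC \cite{GC,MY}. The chain is easily seen to converge. We study the problem left open by these works: how many steps does it need?

Run lengths are chosen empirically, often as a multiple of $p^2$. To our knowledge, no polynomial upper bound has been proved, even for the uniform distribution. One response has been to avoid the chain and sample by recursive enumeration \cite{KM,TVK}. The rigorous mixing results that we know concern other targets. Bernstein and Tetali \cite{BT} analyze a walk inside one Markov equivalence class. Zhou and Chang \cite{ZC} prove rapid mixing on sparse equivalence classes when the posterior concentrates on a single class. Neither setting covers a distribution spread over all DAGs.

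Another response is to work with permutations, as in order MCMC \cite{FK}. For optimization, Solus, Wang and Uhler \cite{SWU} showed that this viewpoint also yields guarantees. They regard a DAG as the collection of permutations consistent with it, and a walk among DAGs as a walk along edges of the permutohedron. We apply their idea to sampling. The obstacle is that a DAG may have anywhere from $1$ to $p!$ linear extensions, so weighting all consistent pairs equally distorts the distribution. We instead order a DAG by repeatedly removing a random source. The resulting permutation is uniform, and the conditional law of the DAG is explicit.

This determines the relaxation time and the $\chi^2$ mixing time up to constant factors, and the total variation mixing time up to a factor $\log p$ (Theorem~\ref{thm:main}). A quadratic number of steps is too small in general. It is, however, the correct relaxation time for statistics that ignore the labels (Theorem~\ref{thm:inv}). The same method gives polynomial bounds for sparse DAGs (Theorem~\ref{thm:sparse}).

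\section{Background}

Fix $p\ge2$, an arrow weight $\lambda\in(0,1]$ and an integer $1\le K\le p-1$. Let $\Omega$ be the set of DAGs on $[p]=\{1,\dots,p\}$ in which each node has at most $K$ parents. Let $\pi(G)\propto\lambda^{|G|}$, where $|G|$ is the number of arrows. Unless stated otherwise $K=p-1$, so that $\Omega$ contains every DAG.

One step of the \emph{single-edge chain} chooses one of the $N=p(p-1)$ possible arrows $e$ uniformly. With probability $1/2$ it deletes $e$, if present. With probability $\lambda/2$ it inserts $e$, if the result lies in $\Omega$. Otherwise it does nothing. For $\lambda=1$ this is the lazy version of the chain in \cite{MDB}. Its transition matrix $P$ is irreducible, reversible with respect to $\pi$, and has holding probabilities at least $1/2$. Its Dirichlet form is
\[
\mathcal E(f)=\frac{D(f)}{2N},\qquad
D(f)=\sum_{G}\pi(G)\sum_{e\in G}\bigl(f(G)-f(G-e)\bigr)^2 .
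\]

The relaxation time $\trel$ is the maximum of $\Var_\pi(f)/\mathcal E(f)$ over nonconstant $f$. We write $\tinv$ for the same maximum over functions that are invariant under relabeling the nodes. The mixing time $\tmix$ is the least $t$ such that $\|P^t(G,\cdot)-\pi\|_{TV}\le1/4$ for every $G$. The time $t_\chi$ is defined in the same way using the $\chi^2$ divergence. We recall from \cite[Chapter 12]{LP} that
\begin{equation}\label{eq:standard}
(\trel-1)\log2\le\tmix\le\lceil\trel\log(4/\pi_{\min})\rceil .
\end{equation}
Also $\tmix\le t_\chi$, by the Cauchy--Schwarz inequality.

We write $\Ent(h)=\E[h\log h]-\E h\log\E h$ and $q=\lambda/(1+\lambda)$. The letter $C$ denotes absolute constants, and $c_\lambda,C_\lambda$ denote positive constants depending only on $\lambda$. The published inequalities that we use are stated in Appendix~\ref{app:background}.

\section{From DAGs to permutations}

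Draw $G$ from $\pi$. For $t=1,\dots,p$, let $\sigma_t$ be a uniformly chosen source of the graph that remains after removing $\sigma_1,\dots,\sigma_{t-1}$. Let $s_t$ be the number of sources at this step. The joint law is
\begin{equation}\label{eq:mu}
\mu(\sigma,G)=\pi(G)\prod_{t=1}^p s_t^{-1}
\qquad\text{for $\sigma$ a linear extension of $G$.}
\end{equation}

For $i<j$, set $A_{ij}=1$ if $\sigma_i\to\sigma_j$ is an arrow, and $A_{ij}=0$ otherwise. Let $\ell_j$ be the largest $i$ with $A_{ij}=1$, with $\ell_j=0$ if there is none. Then $\sigma_j$ is a source exactly at the steps $\ell_j+1,\dots,j$. Hence $s_t=s_t(\ell)$, where for any vector $x\in\{0,\dots,p-1\}^p$ we put
\[
s_t(x)=\#\{j:x_j<t\}-t+1 .
\]
Such a vector is a \emph{parking function} if $s_t(x)\ge1$ for all $t\in[p]$. Connections between graph searches and parking functions are classical; see \cite{GS}.

The total weight of the parent sets whose last element is in position $r$ is
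\[
w(0)=1,\qquad w(r)=\sum_{k=1}^K\binom{r-1}{k-1}\lambda^k\quad(1\le r<p).
\]
For $K=p-1$ and $r\ge1$ this equals $\lambda(1+\lambda)^{r-1}$. For every $K$, Pascal's rule gives
\begin{equation}\label{eq:w}
\lambda\,w(r-1)\le w(r)\le2\,w(r-1).
\end{equation}

\begin{lemma}\label{lem:lift}
Statements (a)--(c) hold for every $K$.
\begin{enumerate}
\item[(a)] The permutation $\sigma$ is uniform and independent of $A$. The law of $A$ is $\nu(A)\propto\lambda^{|A|}/\prod_ts_t$, where $|A|$ is the number of ones in $A$.
\item[(b)] The law of $\ell$ is $\nu(\ell)\propto\prod_jw(\ell_j)/\prod_ts_t(\ell)$ on the vectors with $0\le\ell_j<j$. Given $\ell$, the columns of $A$ are independent.
\item[(c)] Let $a$ be a parking function drawn with probability proportional to $\prod_vw(a_v)$. Let $\tau$ be uniform on the set $T(a)$ of permutations satisfying $a_{\tau_t}<t$ for all $t$. Then $a\circ\tau=(a_{\tau_1},\dots,a_{\tau_p})$ has the law of $\ell$.
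\item[(d)] Suppose $K=p-1$. Given $\ell$, the entries $A_{ij}$ with $i<\ell_j$ are independent Bernoulli$(q)$ variables. Moreover, $A$ stochastically dominates an array of independent Bernoulli$(q)$ variables.
\end{enumerate}
\end{lemma}

For $f:\Omega\to\mathbb R$, define
\[
\bar f(\sigma)=\E[f(G)\mid\sigma],\qquad V(\sigma)=\Var(f(G)\mid\sigma).
\]
Let $\sigma^i$ be obtained from $\sigma$ by exchanging positions $i$ and $i+1$. The pairs $\{\sigma,\sigma^i\}$ are the edges of the permutohedron. The next two propositions carry the argument. The first controls $f$ above each vertex of the permutohedron, and the second controls $\bar f$ along the edges. In both, the constant is independent of $p$.

\begin{proposition}\label{prop:within}
For $K=p-1$ and every $f$, we have $\E V\le C\lambda^{-7}D(f)$.
\end{proposition}

\begin{proposition}\label{prop:across}
For every $K$ and every $f$,
\[
\sum_{i=1}^{p-1}\E\bigl(\bar f(\sigma)-\bar f(\sigma^i)\bigr)^2\le588\,\E V .
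\]
\end{proposition}

The proofs are in Appendix~\ref{app:main}. Separating a projection from its fibers is a standard technique for Markov chains \cite{JSTV}. However, bounding the terms in Proposition~\ref{prop:across} one at a time would lose a factor $p$. We avoid this loss by writing them as covariances with martingale differences.

\section{Mixing Guarantees and Lower Bounds}

\subsection{Rapid mixing of the single-edge chain}
The remaining ingredient concerns the permutohedron alone. It follows from work of Lee and Yau \cite{LY}, as shown in Appendix~\ref{app:background}.

\begin{lemma}\label{lem:perm}
If $\sigma$ is a uniform permutation and $h$ is any real function of $\sigma$, then both $\Ent(h^2)$ and $\Var(h)$ are at most
$Cp^2\sum_i\E(h(\sigma)-h(\sigma^i))^2$.
\end{lemma}

\begin{theorem}\label{thm:upper}
For all $p\ge2$ and $\lambda\in(0,1]$,
\[
\trel\le C\lambda^{-7}p^4
\qquad\text{and}\qquad
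t_\chi\le C\lambda^{-9}p^4\log p .
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:perm} and Proposition~\ref{prop:across} give, for every $K$,
\begin{equation}\label{eq:var}
\Var_\pi(f)=\E V+\Var(\bar f)\le Cp^2\,\E V .
\end{equation}
The bound on $\trel$ now follows from Proposition~\ref{prop:within}.

Entropy is convex and positively homogeneous, hence subadditive. Together with the chain rule, this yields
\[
\Ent_\pi(f^2)=\E\Ent(f^2\mid\sigma)+\Ent(\bar f^2+V)
\le\E\Ent(f^2\mid\sigma)+\Ent(\bar f^2)+\Ent(V).
\]
We bound the three terms in turn. By Lemma~\ref{lem:lift}(a), the smallest probability $\nu_{\min}$ of an array satisfies
\[
\log(1/\nu_{\min})\le\tbinom p2\log(2/\lambda)+\log p!\le Cp^2/\lambda .
\]
So the first term is at most $C\lambda^{-1}p^2\,\E V$, by (F1) of Appendix~\ref{app:background}. The second is at most $Cp^2\,\E V$, by Lemma~\ref{lem:perm} and Proposition~\ref{prop:across}. The third is at most $\log(p!)\,\E V$, because $V\le p!\,\E V$.

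Proposition~\ref{prop:within} therefore gives $\Ent_\pi(f^2)\le C\lambda^{-8}p^4\mathcal E(f)$. Since $\pi_{\min}\ge(\lambda/3)^{\binom p2}$, the bound on $t_\chi$ follows from (F2).
\end{proof}

\subsection{Lower bounds}
The slowly varying quantity is the place of a given node in the causal order. Let $f_x(G)$ be the number of ancestors of the node $x$, not counting $x$ itself.

\begin{lemma}\label{lem:test}
For fixed $\lambda$ and all sufficiently large $p$,
\[
\Var_\pi(f_1-f_2)\ge p^2/7
\qquad\text{and}\qquad
D(f_1-f_2)\le C_\lambda .
\]
\end{lemma}

This lemma is proved in Appendix~\ref{app:main}. It leads to our main result.

\begin{theorem}\label{thm:main}
Fix $\lambda\in(0,1]$. As $p\to\infty$,
\[
\trel=\Theta(p^4),\qquad
t_\chi=\Theta(p^4\log p),\qquad
c_\lambda p^4\le\tmix\le C_\lambda p^4\log p .
\]
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper}. Lemma~\ref{lem:test} gives $\trel\ge c_\lambda p^4$, and then \eqref{eq:standard} gives the lower bound on $\tmix$.

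The function $f_1-f_2$ has mean zero. By Lemma~\ref{lem:test}, it has a nonzero projection onto an eigenspace of $P$ with eigenvalue $\rho\in[1-C_\lambda p^{-4},1)$. Under relabeling, the span of the functions $f_x-f_y$ is a nonzero quotient of the standard representation of the symmetric group. It is therefore irreducible of dimension $p-1$. The projection commutes with relabeling, so it is injective on this span. Thus $\rho$ has multiplicity at least $p-1$, and
\[
\sum_G\pi(G)\,\chi^2\bigl(P^t(G,\cdot),\pi\bigr)
=\operatorname{tr}(P^{2t})-1\ge(p-1)\rho^{2t}.
\]
The right side exceeds $1/4$ for $t\le c_\lambda p^4\log p$.
\end{proof}

Arrow reversals do not change these orders. Suppose that half of the steps instead choose an ordered pair uniformly and, with probability $1/2$, reverse the corresponding arrow when this is possible. A reversal is a deletion followed by an insertion, so the new Dirichlet form is within constant factors of $\mathcal E$. The new chain is still lazy, reversible and invariant under relabeling, and the proofs above use nothing else.

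\subsection{Statistics that ignore the labels}
The number of arrows, the length of a longest directed path and the size of the Markov equivalence class are all invariant under relabeling. Such statistics decorrelate much faster.

\begin{theorem}\label{thm:inv}
For fixed $\lambda\in(0,1]$, we have $\tinv=\Theta(p^2)$.
\end{theorem}

\begin{proof}
An invariant $f$ depends only on $A$, so $V(\sigma)=\Var_\pi(f)$ by Lemma~\ref{lem:lift}(a). Proposition~\ref{prop:within} gives the upper bound.

For the lower bound take $f(G)=|G|$. By Lemma~\ref{lem:lift}(d), $D(f)=\E|G|\ge q\binom p2$, and
\[
\Var_\pi(f)\ge\E\Var(|A|\mid\ell)
=q(1-q)\,\E\sum_j(\ell_j-1)_+\ge(1-q)(\E|G|-p).
\]
Hence $\Var_\pi(f)\ge D(f)/4$ for large $p$.
\end{proof}

\section{Uniform Guarantees for Sparse DAGs}

In high dimensions one usually lets $\lambda$ decrease with $p$, or bounds the number of parents \cite{FK,IC}. Neither choice can make the mixing time superpolynomial.

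\begin{theorem}\label{thm:sparse}
There is an absolute constant $C$ such that $\tmix\le Cp^C$ in each of the following cases:
\begin{enumerate}
\item[(a)] $K=p-1$ and $\lambda\in(0,1]$ is arbitrary;
\item[(b)] $\lambda=1$ and $K\in[p-1]$ is arbitrary.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:sparse}. We have not tried to optimize the exponent.

\section{Discussion}

The single-edge chain has two time scales. The unlabeled graph relaxes in order $p^2$ steps, during which each pair of nodes is updated a bounded number of times on average. The labels relax like a walk on the permutohedron, which takes a further factor $p^2$.

Our bounds on the total variation mixing time differ by a factor $\log p$, and we have not closed this gap. For the chain started at the empty graph, the density with respect to $\pi$ stays invariant under relabeling. Theorem~\ref{thm:inv} then gives mixing in $O(p^4)$ steps, and we do not know whether $O(p^2\log p)$ steps suffice. Finally, the proofs rely on the exchangeability of the nodes. They apply to prior distributions, and give no guarantee for a general posterior.

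\appendix

\section{Background Material}\label{app:background}

\subsection{Published inequalities}
\begin{enumerate}
\item[(F1)] \cite[Theorem A.1]{DSC} If $m$ is a strictly positive distribution on a finite set, then $\Ent_m(h^2)\le(2+\log(1/m_{\min}))\Var_m(h)$ for every $h$.
\item[(F2)] \cite[Section 3]{DSC} Suppose that a finite reversible chain satisfies $\Ent_\pi(f^2)\le L\,\mathcal E(f)$ for all $f$. Then $\Var_\pi(f)\le(L/2)\mathcal E(f)$. If the chain is also lazy and $\pi_{\min}\le1/3$, then $t_\chi\le CL(1+\log\log(1/\pi_{\min}))$.
\item[(F3)] \cite{LY} If $S$ is a uniform subset of $[p]$ of size $\lfloor p/2\rfloor$, then every $h$ satisfies
\[
\Ent(h^2)\le\frac Cp\,\E\sum_{x\in S,\,y\notin S}\bigl(h(S)-h(S-x+y)\bigr)^2 .
\]
\item[(F4)] \cite[Theorem 1.1]{ALOV} Give positive weights to the elements of a matroid of rank $p$, and weight each basis by the product of its element weights. Consider the walk that removes a uniform element and then completes the basis with probability proportional to weight. This walk has spectral gap at least $1/p$.
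\item[(F5)] \cite{MS} The lazy walk that flips one coordinate at a time on $\{x\in\{0,1\}^n:\sum_ix_i\le k\}$ has relaxation time at most $Cn^C$, uniformly in $k$.
\end{enumerate}

\subsection{Proof of Lemma~\ref{lem:perm}}
Write $Q(h)=\sum_i\E(h(\sigma)-h(\sigma^i))^2$. Let $L(p)$ be the least constant such that $\Ent(h^2)\le L(p)Q(h)$ for all $h$, with $L(1)=0$. Put $k=\lfloor p/2\rfloor$ and $S=\{\sigma_1,\dots,\sigma_k\}$. Given $S$, the two parts of $\sigma$ are independent and uniform. Tensorization gives
\[
\E\Ent(h^2\mid S)\le\max\{L(k),L(p-k)\}\,Q(h).
\]

Now apply (F3) to $\hat h(S)=\E[h^2\mid S]^{1/2}$. By Minkowski's inequality, $(\hat h(S)-\hat h(S-x+y))^2$ is at most the conditional mean square change in $h$ when $x$ and $y$ are exchanged. Each exchange of two positions is a product of fewer than $2p$ adjacent transpositions, none used more than twice. Its mean square change is therefore at most $4pQ(h)$. There are at most $p^2/4$ relevant pairs of positions, so $\Ent(\hat h^2)\le Cp^2Q(h)$.

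The chain rule gives $L(p)\le Cp^2+\max\{L(k),L(p-k)\}$. Since $p-k\le2p/3$, induction yields $L(p)\le2Cp^2$. The variance bound follows from (F2). \qed

\section{Proofs for the Results on Mixing}\label{app:main}

\subsection{Proof of Lemma~\ref{lem:lift}}
The map $(\sigma,G)\mapsto(\sigma,A)$ is a bijection onto all pairs consisting of a permutation and a triangular $0/1$ array with column sums at most $K$. The weight \eqref{eq:mu} depends only on $A$, which proves (a). The factor $\prod_ts_t$ depends only on $\ell$, while $\lambda^{|A|}$ factorizes over the entries. This proves (b) and the first part of (d).

Changing an entry of $A$ from $0$ to $1$ cannot increase any $s_t$. So, when $K=p-1$, each entry equals $1$ with conditional probability at least $q$ given all the others. Sampling the entries successively proves the domination in (d).

For (c), construct $\tau\in T(a)$ from left to right. Whatever the earlier choices, exactly $s_t(a)$ unused indices $v$ satisfy $a_v<t$. We call these indices \emph{available} at step $t$. Thus $|T(a)|=\prod_ts_t(a)$, and a uniform $\tau$ chooses uniformly among the available indices at each step. Every $\ell$ with $\ell_j<j$ for all $j$ arises from exactly $p!$ pairs $(a,\tau)$. Each of these has probability proportional to $\prod_jw(\ell_j)/\prod_ts_t(\ell)$. \qed

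\subsection{Lemmata for the Proof of Proposition~\ref{prop:within}}
Throughout this subsection $K$ is arbitrary, $\ell=a\circ\tau$ is as in Lemma~\ref{lem:lift}(c), and $e_j$ is the $j$th unit vector.

\begin{lemma}\label{lem:parking}
Let $g$ be a function on parking functions that is invariant under permuting coordinates. Then $\Var g(a)\le\sum_v\E\Var(g(a)\mid a_u,\,u\ne v)$.
\end{lemma}

\begin{proof}
For $M\ge p$, consider the transversal matroid on $\{0,\dots,p-1\}\times[M]$ in which $(r,c)$ can be matched to the positions $t\in[p]$ with $t>r$. Its bases are the $p$-sets whose first coordinates form a parking function. Give $(r,c)$ the weight $w(r)$, and list a random basis in uniform order. Then (F4) is the claimed inequality for this list.

As $M\to\infty$, the law of the first coordinates tends to the law of $a$. Given the other elements, a permitted first coordinate $r$ has weight $(M-u_r)w(r)$, where $u_r<p$ is the number of its copies already in use. So the conditional laws converge as well.
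\end{proof}

We call $\kappa$ \emph{admissible} if there are numbers $\kappa_1,\kappa_2,\ldots\ge0$, with sum at most $\kappa$, such that for all $0\le m<M<p$ and every function $h$,
\begin{equation}\label{eq:hardy}
w(m)\bigl(h(M)-h(m)\bigr)^2\le\sum_{r=m+1}^M\kappa_{r-m}\,w(r)\bigl(h(r)-h(r-1)\bigr)^2 .
\end{equation}

\begin{lemma}\label{lem:hardy}
If $K=p-1$, then $18\lambda^{-3}$ is admissible. If $\lambda=1$, then $p^2$ is admissible for every $K$.
\end{lemma}

\begin{proof}
In the first case put $\beta=\sqrt{1+\lambda}$. Then $\sum_{k\ge1}\beta^{-k}\le3/\lambda$, and $w(m)\le(2/\lambda)\beta^{-2(r-m)}w(r)$ for $r>m$. The Cauchy--Schwarz inequality with weights $\beta^{r-m}$ gives \eqref{eq:hardy} with $\kappa_k=6\lambda^{-2}\beta^{-k}$. In the second case $w$ is nondecreasing, and we may take $\kappa_k=p$ for $k<p$ and $\kappa_k=0$ otherwise.
\end{proof}

For a function $H$ of $\ell$, set
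\[
\gamma_j(\ell)=\bigl(H(\ell)-H(\ell-e_j)\bigr)^2,\qquad
R_j(\ell)=1+\sum_{t=\ell_j+1}^j\frac1{s_t},
\]
with $\gamma_j(\ell)=0$ when $\ell_j=0$.

\begin{lemma}\label{lem:last}
If $\kappa$ is admissible, then
\[
\Var H(\ell)\le32\,\kappa(\kappa+\lambda^{-1})\,W,
\qquad\text{where } W=\E\sum_jR_j\gamma_j .
\]
\end{lemma}

\begin{proof}
Let $\ell^{ty}$ be $\ell$ with coordinates $t$ and $y$ exchanged. Define
\begin{align*}
U&=\sum_j\E\bigl[(H(\ell+e_j)-H(\ell))^2;\ \ell_j+1<j\bigr],\\
X&=\sum_{t<y}\E\bigl[s_t^{-1}(H(\ell^{ty})-H(\ell))^2;\ \ell_y<t\bigr].
\end{align*}
We bound the variance by $U$ and $X$, and then bound these by $W$.

\emph{Step 1: the variance given $a$.} Reveal $\tau_1,\tau_2,\dots$ successively. Given $a$ and $\tau_1,\dots,\tau_{t-1}$, let $m_u$ be the conditional mean of $H$ when $\tau_t=u$. The martingale increment at step $t$ has conditional variance
\[
\frac1{2s_t^2}\sum_{u,v\text{ available}}(m_u-m_v)^2 .
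\]
Exchanging $u$ and $v$ is a bijection between the completions with $\tau_t=u$ and those with $\tau_t=v$. Applying Jensen's inequality and summing over $t$ gives $\E\Var(H\mid a)\le X/2$.

\emph{Step 2: the variance of $g(a)=\E[H\mid a]$.} The function $g$ is invariant under permuting coordinates. Given the other coordinates, $a_v$ has law proportional to $w$ on an interval $\{0,\dots,M\}$. Bound the conditional variance by the mean square distance from the value at $M$. Then Lemma~\ref{lem:parking}, \eqref{eq:hardy} and \eqref{eq:w} give
\begin{equation}\label{eq:g}
\Var g\le2\kappa\sum_v\E\bigl[(g(a+e_v)-g(a))^2;\ a+e_v\text{ is a parking function}\bigr].
\end{equation}

Put $t=a_v+1$. The event in \eqref{eq:g} is $s_t(a)\ge2$, and on this event $T(a+e_v)=\{\tau\in T(a):\tau_t\ne v\}$. Set $\tau'=\tau$ if $\tau_t\ne v$. Otherwise obtain $\tau'$ by exchanging $v$ with a uniform one of the other $s_t-1$ indices available at step $t$. Each element of $T(a+e_v)$ receives probability
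\[
\frac1{|T(a)|}\Bigl(1+\frac1{s_t-1}\Bigr)\le\frac2{|T(a)|}.
\]
In particular, $\tau'$ is uniform on $T(a+e_v)$. With expectations conditional on $a$, it follows that
\begin{align*}
(g(a+e_v)-g(a))^2\le{}&2\,\E\bigl(H(a\circ\tau')-H(a\circ\tau)\bigr)^2\\
&+2\,\E\bigl(H((a+e_v)\circ\tau')-H(a\circ\tau')\bigr)^2 .
\end{align*}
Sum over $v$ and average over $a$. The first term contributes at most $4X$, because each position holds only one index and $1/(s_t-1)\le2/s_t$. The second contributes at most $4U$, by the bound on the law of $\tau'$. Together with Step~1,
\begin{equation}\label{eq:UX}
\Var H\le X/2+8\kappa(X+U).
\end{equation}

\emph{Step 3: the bounds on $U$ and $X$.} Raising a coordinate cannot increase any $s_t$. Hence, if $\ell'$ results from raising $\ell_j$ from $m$ to $r<j$, then
\begin{equation}\label{eq:raise}
\nu(\ell)\,w(r)/w(m)\le\nu(\ell').
\end{equation}
With \eqref{eq:w} and $R_j\ge1$, this gives $U\le W/\lambda$.

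For a term of $X$, let $\ell^*$ be $\ell$ with both coordinates $t$ and $y$ set to $\max(\ell_t,\ell_y)$. On the event $\ell_y<t$, the map $\ell\mapsto\ell^{ty}$ is an involution that preserves $\nu$, $s_t$ and $\ell^*$. Consequently
\[
X\le4\sum_{t<y}\E\bigl[s_t^{-1}(H(\ell^*)-H(\ell))^2;\ \ell_y<t\bigr].
\]
Terms with $\ell_t=\ell_y$ vanish. In any other term write $\{t,y\}=\{j,k\}$ with $m=\ell_j<\ell_k$. Let $\ell^{(r)}$ be $\ell$ with coordinate $j$ set to $r$. By \eqref{eq:hardy} and \eqref{eq:raise},
\[
\nu(\ell)\bigl(H(\ell^*)-H(\ell)\bigr)^2
\le\sum_{r=m+1}^{\ell_k}\kappa_{r-m}\,\nu(\ell^{(r)})\,\gamma_j(\ell^{(r)}).
\]
Also $s_t(\ell^{(r)})=s_t(\ell)$, since $r<t$.

Now take $\ell'=\ell^{(r)}$ as the summation variable. For fixed $\ell'$, $j$ and $k$, the sum over $m$ contributes at most $\kappa$. It remains to sum $1/s_{\min(j,k)}(\ell')$ over the indices $k\ne j$ with $\max(\ell'_j,\ell'_k)<\min(j,k)$. There are $s_j-1$ such indices $k>j$, which contribute at most $1$ in total. Each such $k<j$ exceeds $\ell'_j$ and contributes $1/s_k$. The sum is therefore at most $R_j(\ell')$, and $X\le4\kappa W$. Substituting in \eqref{eq:UX} proves the lemma.
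\end{proof}

\subsection{Proof of Proposition~\ref{prop:within}}
Define
\[
\delta_v(G)=\sum_{e\in G\text{ with head }v}\bigl(f(G)-f(G-e)\bigr)^2,
\]
so that $D(f)=\E\sum_v\delta_v(G)$. Fix $\sigma$, regard $f$ and $\delta_v$ as functions of $A$, and put
\[
H(\ell)=\E[f\mid\sigma,\ell],\qquad
\Delta_j(\ell)=\E[\delta_{\sigma_j}\mid\sigma,\ell].
\]
Lemma~\ref{lem:lift}(d) and tensorization of variance give
\begin{equation}\label{eq:free}
\Var(f\mid\sigma,\ell)\le\sum_j\Delta_j(\ell).
\end{equation}

Next suppose that $\ell_j=r\ge1$. Draw $A$ from its law given the last-parent vector $\ell-e_j$. Obtain $A'$ by setting the entry $(r,j)$ to $1$. If $r\ge2$, obtain $A''$ from $A'$ by clearing the entry $(r-1,j)$ with probability $1-q$. If $r=1$, put $A''=A'$.

Then $A''$ has the conditional law given $\ell$, and the law of $A'$ is at most $1/q$ times this law. The array $A$ results from $A'$ by one deletion in column $j$. The array $A''$ either equals $A'$ or results from a different deletion in that column. Thus $(f(A'')-f(A))^2\le2\delta_{\sigma_j}(A')$, and Jensen's inequality gives
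\begin{equation}\label{eq:step}
\gamma_j(\ell)\le(2/q)\Delta_j(\ell)\le(4/\lambda)\Delta_j(\ell).
\end{equation}

Combine \eqref{eq:free}, \eqref{eq:step} and Lemma~\ref{lem:last} with $\kappa=18\lambda^{-3}$, and average over $\sigma$. Since $R_j$ depends only on $\ell$, we obtain
\[
\E V\le D(f)+C\lambda^{-7}\,\E\sum_v\delta_v(G)
\Bigl(1+\sum_t\frac{\mathbf 1\{v\text{ is a source at step }t\}}{s_t}\Bigr).
\]
Given $G$, the inner sum has expectation $\sum_t\Pr(\sigma_t=v\mid G)=1$. The last expectation therefore equals $2D(f)$. \qed

\subsection{Proof of Proposition~\ref{prop:across}}
For each $i$ we construct a reweighting of the law of $G$ given $\sigma$ that is the same at $\sigma$ and at $\sigma^i$.

Let $n_r=\#\{j:\ell_j=r\}$, and set $n_p=s_{p+1}=w(p)=0$. Then $s_1=n_0$ and $s_{t+1}=s_t-1+n_t$. By Lemma~\ref{lem:lift}(c), the law of $n$ is proportional to $\prod_{r<p}w(r)^{n_r}/n_r!$, subject to $\sum_rn_r=p$ and $s_t\ge1$ for $t\in[p]$. Let $\mathcal F_t$ be generated by $n_0,\dots,n_t$ and $\ell_1,\dots,\ell_t$, and let $\mathcal F_{-1}$ be trivial. For $1\le i<p$ define
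\[
\psi_i=\mathbf 1\{A_{i,i+1}=0\}\,\frac{s_{i+1}}{s_{i+2}+1},
\qquad z_i=\E[\psi_i\mid\mathcal F_{i-2}].
\]
We have $s_{i+2}+1=s_{i+1}+n_{i+1}$, and $A_{i,i+1}=0$ exactly when $\ell_{i+1}\ne i$. So $\psi_i$ is $\mathcal F_{i+1}$-measurable and lies in $[0,1]$.

\emph{Step 1: $z_i\ge1/49$.} By the successive construction of $\tau$, for $r<t$,
\[
\Pr(\ell_t=r\mid n,\ell_1,\dots,\ell_{t-1})=\frac{n_r-\#\{u<t:\ell_u=r\}}{s_t}.
\]
Taking $t=i+1$ and $r=i$ gives
\[
\E[\psi_i\mid n,\ell_1,\dots,\ell_i]=\frac{s_i-1}{s_{i+2}+1}.
\]
The first formula also shows that the law of $\ell_1,\dots,\ell_{i-2}$ given $n$ does not involve $n_{i-1}$, $n_i$ or $n_{i+1}$.

Condition on $\mathcal F_{i-2}$ and on every $n_r$ except these three. This fixes
\[
m=n_{i-1}+n_i+n_{i+1}\qquad\text{and}\qquad b=s_i-n_{i-1}\ge0,
\]
and $s_{i+2}+1=b+m-1\ge1$. The three counts are multinomial with $m$ trials and probabilities proportional to $w(i-1),w(i),w(i+1)$, conditioned on $s_i\ge1$ and $s_{i+1}\ge1$. Both constraints hold whenever $s_i\ge2$. Hence the conditional mean of $\psi_i$ is at least
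\[
\frac{\E(b+B-1)_+}{b+m-1},
\]
where $B$ is binomial with $m$ trials and success probability $\theta\ge1/7$, by \eqref{eq:w}.

Arrange $b$ certain successes and these $m$ trials in a row. The number of consecutive pairs of successes is at most $(b+B-1)_+$, and its mean is at least $\theta^2(b+m-1)$. Therefore $z_i\ge1/49$.

\emph{Step 2: orthogonality.} Put $\phi_i=\psi_i/z_i$, a function of $A$. It is $\mathcal F_{i+1}$-measurable, with $\E[\phi_i\mid\mathcal F_{i-2}]=1$ and $\E\phi_i^2\le49$. The variables $\phi_i-1$ with $i$ in a fixed residue class modulo $3$ are thus orthogonal. Write $c_i(\sigma)=\Cov(f,\phi_i\mid\sigma)$. Bessel's inequality, applied to each class, gives
\begin{equation}\label{eq:bessel}
\sum_ic_i(\sigma)^2\le147\,V(\sigma).
\end{equation}

\emph{Step 3: symmetry.} Suppose that $\sigma$ is a linear extension of $G$ and $\sigma_i\to\sigma_{i+1}$ is not an arrow. Equivalently, both $\sigma$ and $\sigma^i$ are linear extensions of $G$. Then
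\[
\mu(\sigma,G)\,\phi_i=\frac{\pi(G)}{z_i\,(s_{i+2}+1)\prod_{t\ne i+1}s_t},
\]
and in all other cases the left side vanishes.

The number $s_t$ depends only on $G$ and the set $\{\sigma_1,\dots,\sigma_{t-1}\}$. The number $z_i$ depends only on $G$ and $\sigma_1,\dots,\sigma_{i-2}$. So the right side is unchanged when $\sigma$ is replaced by $\sigma^i$. Since $\sigma$ is uniform, it follows that $\E[f\phi_i\mid\sigma]=\bar f(\sigma)+c_i(\sigma)$ takes the same value at $\sigma$ and $\sigma^i$. Therefore
\[
\bar f(\sigma)-\bar f(\sigma^i)=c_i(\sigma^i)-c_i(\sigma).
\]
Squaring, averaging and applying \eqref{eq:bessel} gives the bound $4\cdot147\,\E V=588\,\E V$. \qed

\subsection{Proof of Lemma~\ref{lem:test}}
For distinct nodes, write $x\parallel u$ if neither is an ancestor of the other. Let $I_x=\#\{u:x\parallel u\}$. In an array of independent Bernoulli$(q)$ entries, the probability that no directed path of length two joins the positions $j<k$ is $(1-q^2)^{k-j-1}$. Lemma~\ref{lem:lift}(a) and (d) therefore give
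\[
\Pr(I_x>2d)\le2q^{-2}(1-q^2)^d\qquad(d=0,1,\dots).
\]
In particular, $\E I_x^4\le C_\lambda$.

Let $J_x$ be the position of $x$ in $\sigma$. Then $|f_x-(J_x-1)|\le I_x$, while $\Var(J_1-J_2)=p(p+1)/6$. This proves the variance bound.

Suppose that inserting $u\to v$ preserves acyclicity and increases $f_x$. Then $v$ is $x$ or an ancestor of $x$, and $u$ is neither. Acyclicity forces $u\parallel x$ and $u\parallel v$ in the original graph. Every new ancestor of $x$ was also incomparable with $x$, so $f_x$ increases by at most $I_x$. Summing over insertions in place of deletions, and using $\lambda\le1$ and exchangeability, we get
\[
D(f_1)\le\E\Bigl[I_1^2\sum_{u\parallel1}I_u\Bigr]
=\frac1p\,\E\sum_{(x,u):\,x\parallel u}I_x^2I_u
\le\frac1p\,\E\sum_xI_x^4\le C_\lambda .
\]
The second inequality uses $I_x^2I_u\le(2I_x^3+I_u^3)/3$. Finally, $D(f_1-f_2)\le4D(f_1)$. \qed

\section{Proofs for the Results on Sparse DAGs}\label{app:sparse}

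\subsection{Proof of Theorem~\ref{thm:sparse}(a)}
If $\lambda>1/(2N)$, apply Theorem~\ref{thm:upper}. Otherwise, run the chains from $G$ and $G+e$ with the same random choices. They coalesce with probability at least $1/(2N)$. Only an attempted insertion can create a second disagreement, and this has probability at most $\lambda/2\le1/(4N)$. The expected Hamming distance after one step is thus at most $1-1/(4N)$.

Any two DAGs are joined by deletions followed by insertions, along a path whose length is their Hamming distance. Path coupling \cite{BD} gives $\tmix\le\lceil4N\log(4N)\rceil$. \qed

\subsection{Proof of Theorem~\ref{thm:sparse}(b)}
Fix $\sigma$, define $H$ and $\Delta_j$ as in the proof of Proposition~\ref{prop:within}, and put $\Delta=\sum_j\Delta_j$. Given $\ell$, the entries of column $j$ that precede $\ell_j$ form a uniform $0/1$ vector with at most $K-1$ ones. By (F5) and tensorization,
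\begin{equation}\label{eq:cap}
\Var(f\mid\sigma,\ell)\le Cp^C\Delta(\ell).
\end{equation}

If $\ell_j=1$, then $\gamma_j(\ell)\le\Delta_j(\ell)$ by Jensen's inequality. Suppose that $\ell_j=r\ge2$. The event $B=\{A_{r-1,j}=0\}$ has conditional probability $w(r-1)/w(r)\ge1/2$. Hence
\[
\bigl(H(\ell)-\E[f\mid\sigma,\ell,B]\bigr)^2\le2\Var(f\mid\sigma,\ell).
\]
Moving the last one in column $j$ from row $r$ to row $r-1$ carries the law given $(\ell,B)$ to the law given $\ell-e_j$. The two arrays become equal after one deletion from each, so
\[
\bigl(\E[f\mid\sigma,\ell,B]-H(\ell-e_j)\bigr)^2\le4\Delta_j(\ell)+2\Delta_j(\ell-e_j).
\]
It follows that $\gamma_j(\ell)\le Cp^C(\Delta(\ell)+\Delta(\ell-e_j))$ whenever $\ell_j\ge1$.

Lowering $\ell_j$ from $r$ to $r-1$ increases $s_r$ by one and changes no other $s_t$. By \eqref{eq:w}, we therefore have $\nu(\ell)\le4\nu(\ell-e_j)$. Since $R_j\le p+1$, this gives $W\le Cp^C\,\E[\Delta\mid\sigma]$.

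Apply Lemma~\ref{lem:last} with $\kappa=p^2$, add \eqref{eq:cap}, and average over $\sigma$. We obtain $\E V\le Cp^CD(f)$. By \eqref{eq:var}, the relaxation time is polynomial in $p$. Since $\pi_{\min}\ge3^{-\binom p2}$, the result follows from \eqref{eq:standard}. \qed

\end{document}
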